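\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\brk}{\mathsf{br}}

\begin{document}
\title{Pebble minimization for functions of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The pebble minimization problem asks for the least number of pebbles needed to compute a given polyregular function. It has been solved for restricted models, in which this number equals the degree of growth of the output. For unrestricted pebble transducers this equality fails: functions of quadratic growth can require arbitrarily many pebbles.

In this paper, we solve the minimization problem for all polyregular functions of quadratic growth. We compute the least number of pebbles and build a transducer which achieves it. As a consequence, one can decide whether an arbitrary polyregular function can be computed with two pebbles. The key property is that two optimizations always suffice: reordering the computation inside periodic factors of the output, and merging nested calls. For arbitrary growth, we also solve the variant in which the origins of the output letters must be preserved.
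\end{abstract}

\section{Introduction}

A two-way transducer is a finite automaton which moves back and forth on its input and writes an output word. Its output has at most linear size. Nesting several such machines gives a model of polynomial growth, whose main resource is the depth of the nesting. This paper is about minimizing that resource.

\subsubsection{Pebble transducers and polyregular functions.}
A $k$-pebble transducer \cite{MSV} consists of $k$ layers of two-way transducers. A machine may mark its current position and call a machine of the next layer, which sees all the marks placed so far. The number $k$ is also called the recursion height. The functions obtained in this way are the \emph{polyregular functions} \cite{Boj18,BKL}. The \emph{pebble minimization problem} asks, given a pebble transducer for a function $f$, for the least $\ell$ such that an $\ell$-pebble transducer computes $f$.

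\subsubsection{Minimization through growth.}
With $\ell$ pebbles one has $|f(u)|=\bigO(|u|^\ell)$. The known minimization theorems are converses of this bound. They hold for marble transducers \cite{DFG}, for unary outputs \cite{Dou21}, for blind pebble transducers \cite{NNP,Dou23}, and for last pebble transducers, which only see the most recent mark \cite{Dou23}. For the full model the converse holds when $\ell=1$ \cite{Boj23}.

\subsubsection{Beyond growth.}
The converse was claimed for all $\ell$ in \cite{Lho}, but Boja\'nczyk showed that no fixed number of pebbles suffices for the functions of quadratic growth \cite{Boj22,Boj23}. Kiefer, Nguy\^en and Pradic gave other proofs \cite{KNP}. A basic example is inner squaring,
\[
w_0\#\cdots\#w_n\ \longmapsto\ w_0^{\,n}\#\cdots\#w_n^{\,n}.
\]
It needs three pebbles when the $w_i$ range over $\{a,b\}^*$, but only two when they range over $a^*$ \cite{KNP}. The same three nested loops are thus optimal in one case and not in the other. These lower bounds concern particular functions. Dou\'eneau-Tabot \cite{Dou23} leaves the algorithmic problem open, and points out that a solution must take the combinatorics of the output into account. To our knowledge, even the case $\ell=2$ was not known to be decidable.

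\subsubsection{Contributions.}
Our main result solves the minimization problem for all polyregular functions of at most quadratic growth. There is no restriction on the alphabets, on the given transducer, or on the transducers it is compared with. It follows that two-pebble computability is decidable for arbitrary polyregular functions.

The algorithm computes an integer $d$, reorders the work done inside the factors of period $d$ of the output, and then merges layers. The difficult part is to prove that no other transducer does better. Such a transducer might produce the same letters from unrelated input positions. We show that, on suitable inputs, the lengths of periodic factors force it to imitate the loops of the given one.

As an intermediate result, valid for every degree of growth, we minimize the number of pebbles among the transducers that preserve origins. We do not settle the unrestricted problem for cubic or higher growth.

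\subsubsection{Related techniques.}
Our use of factorization forests follows \cite{Boj23,Dou23}, and the merging of layers extends the inlining of calls from \cite{Dou23}. Lemma~\ref{lem:grid} iterates a pigeonhole argument of the kind used for particular functions in \cite{Boj23,KNP}. The idea of identifying an input block by its length comes from the deatomization theorem of \cite{Boj23}, which we do not otherwise use.

\subsubsection{Outline.}
Section~\ref{sec:prelim} presents the model and Section~\ref{sec:main} states the results. Section~\ref{sec:forests} introduces our pumping tool, and Section~\ref{sec:origin} treats fixed origins. For quadratic growth, the algorithm is given in Section~\ref{sec:algo} and its optimality is proved in Section~\ref{sec:lower}.

\section{Preliminaries on pebble transducers}\label{sec:prelim}

We write $[1{:}m]$ for $\{1,\dots,m\}$. As usual, we disregard the image of the empty input. A word \emph{has period} $d$ if any two of its letters at distance $d$ are equal.

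A \emph{tagged tuple} is a tuple of input positions together with a tag from a fixed finite set. A set, relation or function on tagged tuples is \emph{definable} if it is described by formulas of monadic second-order logic (MSO), uniformly in the input word. Satisfiability of these formulas is decidable.

Let $\mu$ be a morphism from words to a finite monoid. The \emph{$\mu$-type} of a tuple of positions consists of their relative order, their letters, and the images of the factors into which they cut the input. From finitely many formulas one can compute a morphism which \emph{recognizes} them, meaning that their truth depends only on tags and $\mu$-types.

We use a logical presentation of pebble transducers. A \emph{stack} of height $t$ is a sequence of $t$ \emph{entries}, each of which is a tagged position.

\begin{definition}
A \emph{$k$-pebble transducer} consists of a definable set of stacks of height $k$, called \emph{points}, with a definable linear order and a definable labelling by output letters. The points having any given prefix must form an interval. The output is the sequence of labels of the points.
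\end{definition}

We identify points with output positions. Prefixes of points are named \emph{calls}. They form a tree, and calls of equal height are ordered like their intervals.

This definition is effectively equivalent to the one by machines, with the same $k$. Indeed, the children of a call are listed by an MSO transduction of the marked input, and MSO transductions are equivalent to two-way transducers with the same origins \cite{EH,Boj14}. See \cite[Section~3]{Boj23} for a similar presentation.

\begin{theorem}[Reparameterization \cite{Boj23,GLN}]\label{thm:reparam}
Let $S(u)$ be a definable set of tagged tuples, not always empty. One can compute $g\in\mathbb N$ such that $\max_{|u|\le n}|S(u)|=\Theta(n^g)$, and a definable injection of $S(u)$ into the tagged $g$-tuples.
\end{theorem}

In \cite{GLN} the map has bounded fibers. It becomes injective once the lexicographic rank in the fiber is added to the tag. The theorem shows that the degree of growth of a polyregular function is computable. It also gives a way to build transducers.

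\begin{lemma}\label{lem:branching}
Consider a pebble transducer for $f$ and definable partitions $\mathcal P_0,\dots,\mathcal P_\ell$ of its points into intervals, each refining the previous one. Assume that $\mathcal P_0$ is trivial, that $\mathcal P_\ell$ consists of singletons, and that each class of $\mathcal P_{s-1}$ contains $\bigO(|u|)$ classes of $\mathcal P_s$. Then one can build an $\ell$-pebble transducer for $f$. The correspondence between old and new points is definable.
\end{lemma}

\begin{proof}
We encode the classes of $\mathcal P_s$ by stacks of height $s$, by induction on $s$. Mark in the input the stack of a class of $\mathcal P_{s-1}$. The first points of its subclasses form a definable set of linear size. Theorem~\ref{thm:reparam}, applied to marked words, encodes each of them by one more entry. \qed
\end{proof}

\section{Minimization of the recursion height}\label{sec:main}

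We can now state the main result.

\begin{theorem}[Quadratic growth]\label{thm:main}
Given a pebble transducer computing a function $f$ with $|f(u)|=\bigO(|u|^2)$, one can compute the least $\ell\ge1$ such that an $\ell$-pebble transducer computes $f$. One can also build such a transducer.
\end{theorem}

\begin{corollary}
It is decidable whether a polyregular function can be computed by a $2$-pebble transducer. It is also decidable whether a polyregular function of at most quadratic growth can be computed by a last pebble transducer.
\end{corollary}

\begin{proof}
For the first problem, reject if the degree of growth exceeds $2$, and otherwise apply Theorem~\ref{thm:main}. For the second, a last pebble transducer of at most quadratic growth is equivalent to a last $2$-pebble transducer by the main theorem of \cite{Dou23}. The latter is the same thing as a $2$-pebble transducer. \qed
\end{proof}

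Two transducers for the same function \emph{have the same origins} if the map sending the $h$-th point of one to the $h$-th point of the other is definable. This adapts origin semantics \cite{Boj14} to stacks of different heights.

\begin{theorem}[Fixed origins]\label{thm:origin}
Given a pebble transducer of arbitrary growth, one can build one with the same origins and with the least possible number of pebbles.
\end{theorem}

\section{Factorization forests}\label{sec:forests}

A \emph{$\mu$-forest} of $u$ is a tree of intervals whose root is the whole word and whose leaves are its positions. Each inner node is partitioned into at least two children. If there are three or more, they all have the same idempotent image under $\mu$.

\begin{theorem}[Simon \cite{Sim}; see \cite{Col,Boj23} for definability]
Given $\mu$, one can compute formulas which define a $\mu$-forest in every nonempty word, with height bounded independently of the word.
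\end{theorem}

We always use this forest. The next definition describes the parts of a stack that can be pumped.

\begin{definition}[Units]
Consider a stack with positions $z_1,\dots,z_k$. A node is \emph{occupied} if it contains some $z_t$. A \emph{unit} is a maximal sequence of consecutive occupied children of a node which includes neither the first nor the last child. We view it as a factor of the input. The \emph{time} of a unit $U$ is the least $t$ such that $z_t\in U$.
\end{definition}

A unit has an idempotent image, and it is flanked by two unoccupied factors with the same image. Two units are nested or disjoint. Disjoint units have different times.

List the units by increasing time, putting larger units first in case of a tie. Each unit of the list is either contained in the previous one or disjoint from it. Cutting the list at the disjoint pairs splits it into decreasing chains, called \emph{groups}. A stack without units is considered to have one group. The last units of successive groups have increasing times, and consecutive ones are disjoint.

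Let $U_1,\dots,U_r$ be units of a point $p$ with strictly increasing times. In particular, $U_s\supseteq U_t$ implies $s\le t$. An \emph{expansion} of the input is built by treating $s=1,\dots,r$ in turn. Every occurrence of $U_s$ that is not inside an inactive copy is replaced by a concatenation of copies of $U_s$. Some pairwise non-adjacent copies are declared \emph{active}, and the others \emph{inactive}. The number of copies may depend on the occurrence.

Now select successively the $\alpha_s$-th active copy of each $U_s$, within the selected copies of the units containing it. Moving the positions of $p$ to the selected copies gives a stack $p_\alpha$.

\begin{lemma}[Pumping]\label{lem:pump}
Assume that $\mu$ recognizes the calls and their order. Then every $p_\alpha$ is a point. If $\alpha$ and $\beta$ first differ at index $s$, then $p_\alpha\ne p_\beta$, and their order depends only on $s$ and on the sign of $\alpha_s-\beta_s$.
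\end{lemma}

\begin{proof}
The copies on either side of a selected copy are absorbed by the flanking idempotents. Hence $p_\alpha$ has the same type as $p$.

Let $t$ be the time of $U_s$. The first $t-1$ positions of $p$ lie in none of $U_s,\dots,U_r$, so $p_\alpha$ and $p_\beta$ agree on them. The $t$-th position lies in $U_s$ and in no later unit of the sequence. The prefixes of height $t$ are therefore distinct siblings, and their order is that of $p_\alpha$ and $p_\beta$. Their last positions are separated by at least one full copy of $U_s$. Thus the type of this pair of calls depends only on which one uses the leftmost copy. \qed
\end{proof}

After reversing the numbering of the copies at some levels, the $p_\alpha$ are thus in lexicographic order. We always use such a numbering. Three pairwise disjoint units give $N^3$ points on an input of length $\bigO(N)$. Hence \emph{if the growth is at most quadratic, a point has at most two minimal units}.

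\section{Height minimization with fixed origins}\label{sec:origin}

\subsection{Merging layers}

We first show that one pebble is enough for a whole group.

\begin{lemma}\label{lem:merge}
Let $\T$ be a $k$-pebble transducer and let $\mu$ be any morphism into a finite monoid. If every point has at most $\ell$ groups, then one can build an $\ell$-pebble transducer with the same origins as $\T$.
\end{lemma}

\begin{proof}
Write $z'\in\near(z)$ if there is a $k$-tuple containing $z$ and $z'$ in which every unit containing $z'$ also contains $z$. This relation is definable and reflexive.

The size of $\near(z)$ is bounded. Indeed, follow the path from the root to $z'$. At each node, the next child belongs to a maximal sequence of at most $k$ occupied children. This sequence contains the first child, the last child, or the position $z$. There are thus at most $4k$ choices at each of boundedly many steps.

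We define sets of calls $N_0\subseteq N_1\subseteq\cdots$. The set $N_0$ contains only the empty call. For $s\ge1$ and a call $v$, let $v^-$ be the longest prefix of $v$ in $N_{s-1}$. Put $v$ in $N_s$ if, for some position $z$, all the positions of $v$ belong to
\[
\near(z)\ \cup\bigcup_{z'\text{ position of }v^-}\near(z').
\]
For a given value of $v^-$, there are $\bigO(|u|)$ such calls.

Let $\lambda_s(p)$ be the longest prefix of the point $p$ in $N_s$. Let $\mathcal P_s$ be the partition into maximal intervals on which $\lambda_s$ is constant. It refines $\mathcal P_{s-1}$, since $\lambda_{s-1}(p)=\lambda_s(p)^-$. When $\lambda_s$ differs on two consecutive points, one of its two values is a prefix of exactly one of them. Each call accounts for at most two such changes. So each class of $\mathcal P_{s-1}$ has $\bigO(|u|)$ subclasses.

By Lemma~\ref{lem:branching}, it remains to show that $\lambda_\ell(p)=p$. Let $t_0=0$. For $s\ge1$, let $t_s+1$ be the time of the first unit of group $s+1$ of $p$, with $t_s=k$ if there is no such group. The units of time at most $t_s$ are exactly those of the first $s$ groups. We show by induction that $\lambda_s(p)$ has height at least $t_s$.

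Let $v$ be the prefix of $p$ of height $t_s$. We may assume that it is longer than $\lambda_{s-1}(p)$. Then $v^-=\lambda_{s-1}(p)$ has height at least $t_{s-1}$. Let $z$ be a position of $p$ in the last unit of group $s$, or any position of $p$ if there are no units. Consider a position $z'$ of $v$. If it lies in no unit, then $z'\in\near(z)$. Otherwise, the smallest unit containing $z'$ belongs to one of the first $s$ groups. It contains $z$ if it is in group $s$, and a position of $v^-$ if it is in an earlier group. Hence $v\in N_s$. \qed
\end{proof}

\subsection{Grids}

Let $\Sx$ be an $\ell$-pebble transducer. Fix a definable injection of its points into tagged tuples. We call the positions of the tuple the \emph{coordinates} of the point.

\begin{definition}
A \emph{grid} of depth $r$, size $m$ and width $C$ is a family of points $(q_\alpha)_{\alpha\in[1{:}m]^r}$ on one input, strictly increasing for the lexicographic order, with the following property. For all $s<r$ and $I_1,\dots,I_r\subseteq[1{:}m]$, the points indexed by $I_1\times\cdots\times I_r$ have altogether at most
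\[
C\,(|I_s|+|I_{s+1}|)\prod_{t\ne s,s+1}|I_t|
\]
distinct coordinates.
\end{definition}

Informally, no coordinate depends on two consecutive indices.

\begin{lemma}\label{lem:grid}
If $\Sx$ has grids of depth $r$, of fixed width, and of every size, then $\ell\ge r$.
\end{lemma}

\begin{proof}
Let $Z$ be a nonempty set of positions and $v$ a call. We claim that the points with coordinates in $Z$ extend only $\bigO(|Z|)$ children of $v$. Take a morphism recognizing, in terms of coordinates, the set of points and the relations ``having the same first $t$ entries''. Shorten each factor outside $Z$ to a bounded length without changing its image. These relations are preserved on $Z$, and the new input has length $\bigO(|Z|)$. On this input a call has $\bigO(|Z|)$ children, which proves the claim.

We now prove the following for $t=0,\dots,r-1$. For every $m\ge2$, some grid has a box $I_1\times\cdots\times I_r$ whose points extend a common call $v$ of height $t$, with $|I_s|=1$ for $s\le t$ and $|I_s|=m$ for $s>t$. Since the box contains several points, this implies $t<\ell$. The lemma follows by taking $t=r-1$.

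The case $t=0$ is clear. Assume the statement for some $t\le r-2$, and apply it with a large $M$ in place of $m$. Shrink $I_{t+3},\dots,I_r$ to size $m$. For fixed $m$, the box now has $\bigO(M)$ coordinates. By the claim, the children of $v$ cut it into $\bigO(M)$ intervals.

On the other hand, fixing index $t+1$ and restricting index $t+2$ to $m$ consecutive elements of $I_{t+2}$ gives an interval of the box. There are $M\lfloor M/m\rfloor$ disjoint intervals of this kind. For $M$ large, one of them is not cut, and it is the required box for $t+1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:origin}]
Let $\T$ have $k$ pebbles, and let $\mu$ recognize its calls and their order. Let $r\le k$ be the largest number of groups of a point, or $1$ if there are no points. It is computable by MSO satisfiability, and Lemma~\ref{lem:merge} gives an $r$-pebble transducer.

Conversely, suppose that $r\ge2$ and that $\Sx$ has the same origins as $\T$. Use the stacks of $\T$ as coordinates for $\Sx$. Take a point with $r$ groups and expand the last unit of each group, with $m$ active copies. No position lies in two consecutive expanded units. So Lemma~\ref{lem:pump} gives a grid of depth $r$, size $m$ and width $k$. By Lemma~\ref{lem:grid}, $\Sx$ has at least $r$ pebbles. \qed
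\end{proof}

\section{Height minimization for quadratic growth}\label{sec:algo}

Fix a $k$-pebble transducer $\T$ computing $f$. If the growth is at most linear, one pebble suffices by Lemma~\ref{lem:branching}. We assume from now on that it has degree exactly $2$, so that at least two pebbles are needed. Using Theorem~\ref{thm:reparam}, we describe each point by two coordinates and a tag from a finite set $Q$.

\subsection{Breaks and alternations}

\begin{definition}
Let $\delta\ge1$. The $h$-th position of a word is a \emph{$\delta$-break} if $h\le\delta$ or if its letter differs from the $(h-\delta)$-th one. We write $\brk_\delta(p)$ for the last $\delta$-break at or before $p$. A \emph{$\delta$-gap} is a maximal interval on which $\brk_\delta$ is constant.
\end{definition}

Gaps depend only on the output word. For each fixed $\delta$, the map $\brk_\delta$ is definable in every transducer producing this word.

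Let $\mu_0$ be a morphism into a finite monoid $M_0$ which recognizes the points of $\T$, their order, the successor relation, the labels, and the maps giving each entry of a point. We require this whether the points involved are given by their stacks or by their coordinates. Set
\[
L=(k+1)|M_0|\qquad\text{and}\qquad d=(60\,|Q|\,L^2)!\,.
\]

For a point $p$, let $\bar b(p)$ be the concatenation of the stack of $\brk_d(p)$ and of the stacks of its $d$ predecessors, in this order. Missing predecessors are replaced by the first point. The stacks $\widehat p=\bar b(p)\,p$, with the order and labels of $\T$, form a pebble transducer $\widehat\T$ for $f$. The interval condition holds because $\brk_d$ is monotone and $\brk_d(p)$ determines $\bar b(p)$.

Let $\mu$ recognize the calls of $\widehat\T$ and their order, and assume that $\mu_0$ factors through $\mu$. All units below refer to $\mu$-forests.

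\begin{definition}[Alternation]
A unit of $\widehat p$ is \emph{rigid} if it contains a position of $\bar b(p)$. An \emph{alternation} of length $r$ is a sequence $U_1,\dots,U_r$ of units of some $\widehat p$ such that:
\begin{itemize}
\item their times are strictly increasing;
\item $U_s$ and $U_{s+1}$ are disjoint for all $s<r$;
\item $U_1,\dots,U_{r-1}$ are rigid.
\end{itemize}
Let $\alt(\T)$ be the maximum of $2$ and of the lengths of all alternations, over all inputs.
\end{definition}

The length of an alternation is at most the height of $\widehat\T$, and the existence of one of a given length is expressed by an MSO sentence. So $\alt(\T)$ is computable, and Theorem~\ref{thm:main} follows from a more precise statement.

\begin{theorem}\label{thm:exact}
The least number of pebbles needed to compute $f$ is $\alt(\T)$, and a transducer with this many pebbles can be built effectively.
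\end{theorem}

We prove the upper bound now, and the lower bound in Section~\ref{sec:lower}.

\subsection{Algorithm for building an optimal transducer}

We reorder the points inside each $d$-gap, so that the last rigid group is continued as far as possible.

For a point $p$, let $V$ be the last rigid unit in the list of units of $\widehat p$. If there is none, let $V$ be the whole input. Let $z(p)$ be the first position of the stack $\widehat p$ which lies in a minimal unit contained in $V$. If there are no units, let $z(p)$ be the first position of this stack. The map $z$ is definable.

Let $\T^\sharp$ have the stacks $p^\sharp=\bar b(p)\,z(p)\,p$ as points. Order them first by $\brk_d(p)$, then by $z(p)$, and then by $p$. This only permutes points within each $d$-gap.

We give the $h$-th point of a gap in the new order the label of its $h$-th point in the old order. That label is determined by $h\bmod d$ and by the labels of the points in $\bar b(p)$. Moreover, the number of tuples satisfying an MSO formula is definable modulo $d$, by summing over one variable at a time. The new labelling is therefore definable, and $\T^\sharp$ is a pebble transducer for $f$.

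\begin{lemma}\label{lem:groups}
Every point of $\T^\sharp$ has at most $\alt(\T)$ groups.
\end{lemma}

\begin{proof}
The stacks $p^\sharp$ and $\widehat p$ have the same units, at most two of which are minimal. The list of units of $p^\sharp$ has three parts.
\begin{enumerate}
\item First come the rigid units, in the same order as for $\widehat p$. Say that they form $s\ge0$ groups.
\item Next come the other units containing $z(p)$. They form a chain inside $V$, since a unit containing a rigid unit is rigid.
\item The remaining units all contain the other minimal unit, so they form a chain too.
\end{enumerate}
If $s\le1$, there are at most two groups. Suppose that $s\ge2$. Then there are $s$ groups if the third part is empty, and at most $s+1$ otherwise.

The last units $U_1,\dots,U_s=V$ of the rigid groups form an alternation. Let $W$ belong to the third part. One minimal unit lies in $U_s$ and contains $z(p)$, and the other lies in $U_{s-1}$. Hence $W$ meets $U_{s-1}$. As it is not rigid, $W\subseteq U_{s-1}$, so $W$ is disjoint from $U_s$. Thus $U_1,\dots,U_s,W$ is an alternation. \qed
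\end{proof}

Lemma~\ref{lem:merge}, applied to $\T^\sharp$ and $\mu$, now builds a transducer for $f$ with $\alt(\T)$ pebbles. Note that this lemma does not require $\mu$ to recognize $\T^\sharp$.

\section{Optimality of the construction}\label{sec:lower}

Fix an alternation $U_1,\dots,U_r$ of a stack $\widehat p$, with $r\ge3$. Let $\Sx$ be any pebble transducer computing $f$. Its points are also described by two coordinates and a tag. We shall find grids of depth $r$ in $\Sx$. By Lemma~\ref{lem:grid}, this completes the proof of Theorem~\ref{thm:exact}.

\subsection{A family of inputs}

A \emph{block family} is a set of words $w_0v_1^{n_1}w_1\cdots v_t^{n_t}w_t$ in which only the exponents vary. The factors $v_i^{n_i}$ are its \emph{blocks}. For a nonempty word $\pi$, we write $\pi^{\mathbb Z}$ for its bi-infinite repetition.

\begin{lemma}\label{lem:family}
There are nonempty words $v_{\rm in}$ and $v_{\rm out}$ with the following property. For every $m\ge2$, there is a block family with \emph{inner} blocks $x=v_{\rm in}^{\xi_x}$ and \emph{outer} blocks $y=v_{\rm out}^{\eta_y}$. Each $\gamma\in[1{:}m]^{r-2}$ has an inner block $x$, given injectively by $(\gamma_{r-2},\gamma_{r-4},\dots)$, and an outer block $y$, given by $(\gamma_{r-3},\gamma_{r-5},\dots)$.

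For all large enough exponents, the output contains disjoint factors $F_\gamma$, in lexicographic order, such that:
\begin{enumerate}
\item $F_\gamma=\pi_\gamma^{\eta_y-6}$ with $0<|\pi_\gamma|=\bigO(\xi_x)$;
\item $\pi_\gamma^{\mathbb Z}$ does not have period $d$, but one of its factors of length $\xi_x-6$ does;
\item $F_\gamma$ contains, at distance at least $\eta_y/3$ from its ends, a point of $\T$ with a coordinate at distance $\bigO(1)$ from the centre of $y$.
\end{enumerate}
The constants do not depend on the exponents.
\end{lemma}

We first make two observations about $\T$, both based on $\mu_0$-types.

\begin{lemma}\label{lem:anchor}
Let $e_1e_2e_3$ be a factor of the input, where the $e_i$ have the same idempotent image under $\mu_0$. A point of $\T$ with a stack position in $e_2$ has a coordinate in $e_1e_2e_3$.
\end{lemma}

\begin{proof}
Otherwise, duplicate $e_2$. Both copies of the stack position have the original type together with the coordinates. The same entry of one point would then have two values. \qed
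\end{proof}

\begin{lemma}\label{lem:loop}
Let $v^n$ be a factor of the input, with $\mu_0(v)$ idempotent and $n\ge7$. Let $p[1],\dots,p[n]$ be a strictly monotone sequence of points of $\T$, obtained by placing some stack positions in the $j$-th copy of $v$ and keeping the others fixed outside $v^n$. Assume that every point between $p[1]$ and $p[n]$ has a coordinate outside $v^n$.

Let $J_j$ be the interval from $p[j]$, included, to $p[j+1]$, excluded. Then the intervals $J_3,\dots,J_{n-4}$ all spell the same word, and each point of such a $J_j$ has a coordinate in the copies $j-1,\dots,j+3$.
\end{lemma}

\begin{proof}
Suppose that $q\in J_j$ has no coordinate in these five copies. Moving $p[j]$ and $p[j+1]$ by one copy then preserves their type together with $q$. So $q\in J_{j+1}$, which is impossible.

Thus $q$ has one coordinate in these copies, and the other outside $v^n$. For $3\le j\le n-5$, moving the former by one copy, along with $p[j]$ and $p[j+1]$, preserves types. This maps $J_j$ to $J_{j+1}$ and preserves order and labels. The opposite move is its inverse. \qed
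\end{proof}

\begin{proof}[of Lemma~\ref{lem:family}]
There are no three pairwise disjoint units, so $U_{s+2}\subseteq U_s$ for all $s$.

\emph{Construction.} Expand the input as follows.
\begin{itemize}
\item For $s\le r-2$, use $2m+1$ copies of $U_s$, the even ones being active.
\item For an occurrence $y$ of $U_{r-1}$, use $4\eta_y$ copies, the odd ones being active.
\item For an occurrence $x$ of $U_r$, use $1+2\xi_x$ copies, the odd ones being active.
\end{itemize}
Lemma~\ref{lem:pump} for $\widehat\T$ gives points $\widehat p_\alpha$ in lexicographic order. The underlying points $p_\alpha$ of $\T$ are distinct and in the same order. In particular, each $U_s$ contains a position of $p$ itself.

Let $t_s$ be the index of the first entry of $p$ lying in $U_s$. We claim that $t_s<t_{s+1}$. Choose $p_\alpha<p_{\alpha'}<p_{\alpha''}$, where $\alpha'$ differs from $\alpha$ only at $s+1$, and $\alpha''$ differs from $\alpha$ only at $s$. The outer two points share their first $t_s-1$ entries, so the middle one shares them too. It differs from $p_\alpha$ at entry $t_{s+1}$, and $t_{s+1}\ne t_s$. This proves the claim.

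Let $X$ be obtained from $U_r$ by keeping the positions of $p$ and shortening each remaining factor to length less than $|M_0|$, with the same $\mu_0$-image. Define $Y$ from $U_{r-1}$ in the same way. Both words have length at most $L$. In the expansion, replace
\[
U_{r-1}^{4\eta_y}\ \text{ by }\ (U_{r-1}Y^3)^{\eta_y}
\qquad\text{and}\qquad
U_r^{1+2\xi_x}\ \text{ by }\ U_r\,(X^2)^{\xi_x}.
\]
This is our block family, with $v_{\rm out}=U_{r-1}Y^3$ and $v_{\rm in}=X^2$. The replacement preserves the $\mu_0$-types of all tuples of retained positions. So the $p_\alpha$ are still points of $\T$, in the same order.

\emph{Items 1 and 3.} Fix the first $r-2$ indices to be $\gamma$. Let $p[j]$ use the unshortened $U_r$ and the $j$-th unshortened $U_{r-1}$. All the points between $p[1]$ and $p[\eta_y]$ share entry $t_{r-2}$. By Lemma~\ref{lem:anchor}, they have a coordinate in the selected copy of $U_{r-2}$ or in one of its two inactive neighbours. This zone has length $\bigO(\xi_x)$ and is disjoint from $y$.

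Lemma~\ref{lem:loop} therefore applies. Let $F_\gamma$ be the union of its intervals $J_j$, and let $\pi_\gamma$ be the word which they spell. The location of the coordinates gives items 1 and 3. The order of the $F_\gamma$ follows from that of the $p_\alpha$.

\emph{Item 2.} Before the replacement, the $p[j]$ lie in distinct $d$-gaps, because $U_{r-1}$ is rigid. For a central $j$, the stack $\bar b(p[j])$ thus describes $d+1$ consecutive points, the first and last of which have different labels. The last one lies between $p[j-1]$ and $p[j+1]$. These points only use retained positions, so these facts survive the replacement. Hence $F_\gamma$ does not have period $d$.

Finally, let $p'[i]$ use the middle $Y$ of the $j$-th copy of $v_{\rm out}$, and the $i$-th copy of $v_{\rm in}$. These points lie between $p[j]$ and $p[j+1]$. All the points between $p'[1]$ and $p'[\xi_x]$ share entry $t_{r-1}$, so they have a coordinate in this factor $Y^3$. Lemma~\ref{lem:loop} gives a $(\xi_x-6)$-th power of a nonempty word of length at most $2|Q|\cdot3L\cdot10L$. This length divides $d$. \qed
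\end{proof}

\subsection{Gaps on a block family}

The statements of this subsection apply to both $\T$ and $\Sx$, and only involve coordinates. A position is \emph{$\Lambda$-inside} an interval if it lies in it at distance at least $\Lambda$ from both ends.

Fix $\delta\ge1$. Take a morphism recognizing, for both transducers, the points, their order and labels, the first and last points, the successor relation, and $\brk_\delta$. A \emph{modulus} for $\delta$ is an integer $E$ such that, for $v\in\{v_{\rm in},v_{\rm out}\}$, the length $|v|$ divides $E$ and $v^{E/|v|}$ has an idempotent image. Moduli exist, they do not depend on $m$, and multiples of moduli are moduli. We use two rules.

\begin{description}
\item[(S)] Suppose that some positions of a tuple are $3E$-inside a block and at distance at least $3E$ from its other positions. Shifting them by $\pm E$ preserves the type.
\item[(A)] Let $q$ be the successor of $q'$, its predecessor, or $\brk_\delta(q')$. Any coordinate of $q$ that is $10E$-inside a block is within $6E$ of a coordinate of $q'$.
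\end{description}

Rule (S) only adds or removes an idempotent factor next to an equal one. If (A) failed, we could shift the coordinate, along with the other coordinate of $q$ if they are less than $3E$ apart. A function of $q'$ would then have two values. Similarly, the first and last points have no coordinate $10E$-inside a block.

By (S), repeatedly shifting the same coordinates of a point gives a monotone sequence of points, since two consecutive terms can be shifted together.

\begin{lemma}\label{lem:free}
There is an integer $D$, independent of $m$, with the following property. For every $N$ there is a $\Lambda$ such that, if the coordinates of a point are $\Lambda$-inside blocks and at least $\Lambda$ apart, then the output factor of length $2N+1$ centred on this point exists and has period $D$.
\end{lemma}

\begin{proof}
Let $E$ be a modulus for $\delta=1$, and let $\Lambda=(12N+20)E$. By (A), each step to the successor or predecessor moves both the left and the right coordinate by at most $6E$. During $N$ steps they thus stay $20E$-inside their respective blocks, and $20E$ apart.

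Classify these points by their tag, the residues of their coordinates modulo $E$, and which coordinate is the left one. The number $H$ of classes depends only on the transducer and $E$. By (S), the class of a point determines its label and the classes of its successor and predecessor. The factor therefore has period $H!$. Take for $D$ a common multiple of these numbers for $\T$ and $\Sx$. \qed
\end{proof}

\begin{lemma}\label{lem:gap}
Fix a block family, an integer $\delta$, a modulus $E$ for it, and $\Lambda\ge10E$. Let $G$ be a $\delta$-gap. Cut the blocks into \emph{segments} at the coordinates of the first point of $G$. Assume that no point of $G$ has coordinates that are both $\Lambda$-inside segments and at least $\Lambda$ apart. Then
\[
|G|=\sum_{I\text{ segment}}c_I\,|I|/E+\bigO(1),
\]
where the $c_I\in\mathbb N$ and the error are bounded independently of the exponents.

Moreover, $c_I>0$ if and only if some point of $G$ has a coordinate $3\Lambda$-inside $I$. Such a point stays in $G$ when this coordinate is shifted by $\pm E$, along with the other one if they are less than $\Lambda$ apart.
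\end{lemma}

\begin{proof}
Let a point of $G$ have a coordinate $3\Lambda$-inside $I$. Its other coordinate is either less than $\Lambda$ away, or among the boundedly many positions that are not $\Lambda$-inside a segment. In both cases, (S) shows that the stated shift preserves the value of $\brk_\delta$.

These points thus fall into boundedly many orbits under shifting, each with $|I|/E+\bigO(1)$ elements. Let $c_I$ be the number of orbits. No point is counted for two segments, and the points not counted have both coordinates in a set of bounded size. \qed
\end{proof}

\subsection{Finding a grid in an equivalent transducer}

\begin{lemma}[Key lemma]
The transducer $\Sx$ has grids of depth $r$, of fixed width, and of every size.
\end{lemma}

\begin{proof}
Let $d_1=dD$, and let $E_1$ be a modulus for $d_1$. Neither depends on $m$. Fix $m\ge2$ and take the family of Lemma~\ref{lem:family}. We choose the other parameters in the following order.
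\begin{itemize}
\item The inner exponents $\xi_x$ are distinct positive powers of a large integer $S$.
\item The integer $d_2$ is a common multiple of $d_1$ and of all possible lengths $|\pi_\gamma|$. These lengths are bounded once $S$ is fixed. Let $E_2$ be a modulus for $d_2$ and a multiple of $E_1$.
\item The outer exponents $\eta_y$ are distinct positive powers of an integer $T$, which is large with respect to all previous choices.
\end{itemize}
Below, $x$ and $y$ denote the blocks of $\gamma$.

\medskip
\emph{Step 1: separating the factors.}
The word $\pi_\gamma^{\mathbb Z}$ does not have period $d_1$. Otherwise, its factor of period $d$ and length $\xi_x-6\ge d_1+d$ would force it to have period $d$. So it has a $d_1$-break in every copy of $\pi_\gamma$. Its longest $d_1$-gaps therefore have length $\Theta(\xi_x)$, with constants independent of $S$ and $T$.

Let $R_\gamma$ be the $d_2$-gap of the output which contains all of $F_\gamma$, except possibly its first $d_2$ letters. It spells a factor of $\pi_\gamma^{\mathbb Z}$. Lexicographically consecutive values of $\gamma$ differ in their last index, so they have different inner blocks. Their longest $d_1$-gaps then have different lengths, and hence their gaps $R_\gamma$ are distinct. It follows that the $R_\gamma$ are pairwise disjoint and in lexicographic order.

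\medskip
\emph{Step 2: $\Sx$ uses the block $y$ in $R_\gamma$.}
In this step only the outer blocks count as blocks, and constants may depend on $S$ but not on $T$. We reason in either transducer.

No factor of $R_\gamma$ of length $d_1+d_2$ has period $D$. By Lemma~\ref{lem:free}, there is a constant $\Lambda\ge20E_2$ such that no point of $R_\gamma$ has coordinates that are $\Lambda$-inside outer blocks and at least $\Lambda$ apart. This includes the points near the ends of $R_\gamma$, since the lemma gives periodicity in both directions.

The first point of $R_\gamma$ has no coordinate $2\Lambda$-inside an outer block. Otherwise, by (A), every point of $R_\gamma$ would have a coordinate within $6E_2$ of it. There would be boundedly many choices for the other coordinate, whereas $|R_\gamma|$ grows with $T$. So the segments of Lemma~\ref{lem:gap} are the outer blocks, up to pieces of bounded length, and
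\[
|R_\gamma|=\sum_{y'}c_{y'}\,\eta_{y'}|v_{\rm out}|/E_2+\bigO(1).
\]
We get one such expression from $\T$ and one from $\Sx$. The coefficients are bounded integers and the $\eta_{y'}$ are distinct powers of $T$, so the two lists of coefficients agree. For $\T$ we have $c_y>0$, by item 3 of Lemma~\ref{lem:family}. Hence $c_y>0$ for $\Sx$ too.

From now on, all points are those of $\Sx$. By Lemma~\ref{lem:gap}, $R_\gamma$ contains a monotone sequence of points, one coordinate of which runs along $y$ in steps of $E_2$. Choose a term with this coordinate within $E_2$ of the centre of $y$. Its distance to both ends of $R_\gamma$ tends to infinity with $T$.

\medskip
\emph{Step 3: $\Sx$ also uses the block $x$.}
Within the next $|\pi_\gamma|$ points there starts a $d_1$-gap $G\subseteq R_\gamma$ of length $\Theta(\xi_x)$. Let $b$ be its first point. Applying (A) at most $|\pi_\gamma|$ times, we see that $b$ has a coordinate $z$ whose distance to the centre of $y$ is bounded independently of $T$.

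We now count both kinds of blocks and use the modulus $E_1$. By (A), every point of $G$ has a coordinate within $6E_1$ of $z$. Let $z'$ be the other coordinate of $b$. Then
\begin{equation}\label{eq:other}
|z'-z|\le12E_1\quad\text{or}\quad z'\text{ is not $10E_1$-inside any block.}
\end{equation}
Otherwise (A) would confine both coordinates of every point of $G$, and $|G|$ would be bounded independently of $S$.

Apply Lemma~\ref{lem:gap} to $G$ with threshold $10E_1$. Its hypothesis holds, since one coordinate of every point is close to the cut at $z$. The long segments of outer blocks have coefficient $0$, because $T$ is large compared with $|G|$. By \eqref{eq:other}, we obtain
\[
|G|=\sum_{x'}c'_{x'}\,\xi_{x'}|v_{\rm in}|/E_1+\bigO(1),
\]
where the integers $c'_{x'}\ge0$ and the error are bounded independently of $S$ and $T$. Since $|G|=\Theta(\xi_x)$ and the $\xi_{x'}$ are distinct powers of $S$, we must have $c'_x>0$. After shifting, we find a point $q\in G$ with one coordinate within $E_1$ of the centre of $x$, and the other within $6E_1$ of $z$.

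\medskip
\emph{Step 4: building the grid.}
Let $q[j,i]$ be obtained from $q$ by shifting its coordinate in $y$ by $jE_1$, and its coordinate in $x$ by $iE_1$. Let $b[j]$ be obtained from $b$ by shifting $z$ by $jE_1$, along with $z'$ in the first case of \eqref{eq:other}. We only need $|i|\le m+2$, and $|j|$ bounded independently of $T$.

By (S), we have $\brk_{d_1}(q[j,i])=b[j]$. The sequence $b[j]$ is strictly monotone. So the points $q[j,i]$ are ordered first monotonically in $j$, and then monotonically in $i$.

They all belong to $R_\gamma$. Indeed, by Step 2 and Lemma~\ref{lem:gap}, $b[j]\in R_\gamma$ whenever $jE_1$ is a multiple of $E_2$. As $R_\gamma$ is an interval, this extends to the intermediate values of $j$. Finally, $q[j,i]$ lies between $b[j-1]$ and $b[j+1]$.

Starting from the centre of each block, mark off $m$ consecutive windows of length $E_1$. For each $\gamma$, keep the $m^2$ points $q[j,i]$ whose coordinates lie in the windows of $y$ and $x$. Name them $q_{\gamma,a,c}$, for $a,c\in[1{:}m]$, in lexicographic order. By Step 1, the whole family is lexicographically increasing.

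One coordinate of $q_{\gamma,a,c}$ lies in window $a$ or $m+1-a$ of $y$, and the other lies in window $c$ or $m+1-c$ of $x$. So one coordinate belongs to a set of at most $2E_1$ positions determined by the odd-numbered indices of $(\gamma,a,c)$. The other belongs to such a set determined by the even-numbered indices. This is a grid of depth $r$, size $m$ and width $2E_1$. \qed
\end{proof}

\section{Outlook}

For functions of quadratic growth, the minimal recursion height is an alternation depth between two independent parts of the input. Beyond merging calls, the only useful optimization is to reorder the computation inside factors with a fixed period. Our algorithm relies on MSO satisfiability, and we have not tried to optimize its complexity.

Section~\ref{sec:origin} applies to all degrees of growth, but Sections~\ref{sec:algo} and~\ref{sec:lower} do not. With a third coordinate, the body of the loop in Lemma~\ref{lem:loop} may change from one iteration to the next. For instance, the word $\prod_{i<m+n}a^ib$ can be produced by visiting input blocks of lengths $m$ and $n$ in either order, although it has no short period. Any extension to higher growth has to account for such identities.

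\end{document}
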